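\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Om}{\Omega}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title{Finitely many background fields determine a convex planar inclusion of arbitrary conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The response of a planar conductivity inclusion to background fields of degree $m$ is recorded in the $m$-th row of its generalized polarization tensors (GPTs). The first row is known to determine an insulating or perfectly conducting inclusion, whereas the exact inversion formula for finite conductivity requires every row. We show that finitely many rows suffice for convex inclusions. First, for every known conductivity $\sigma\neq1$ there is a number $M$, depending on $\sigma$ alone, such that two convex inclusions with the same first $M$ rows coincide. No bound on size, position, smoothness or aspect ratio is assumed. Secondly, if $\sigma$ lies in a fixed interval around $1$, then the first row is enough. The proofs rest on a boundary density, quadratic in the potentials, whose harmonic moments can be measured and which solves an integral equation with a positive kernel.
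\end{abstract}

\section{Introduction}
We study the identification of an inclusion in the plane from finitely many measurements. Let $\Om$ be a bounded Lipschitz domain of known constant conductivity $\sigma$, $0<\sigma\ne1<\infty$, in a background of conductivity $1$. A harmonic background potential $H$ gives rise to the solution $u$ of
\begin{equation}\label{cond}
\begin{cases}
\nabla\cdot\big(1+(\sigma-1)\chi_\Om\big)\nabla u=0&\text{in }\RR^2,\\
u(z)-H(z)=O(|z|^{-1})&\text{as }|z|\to\infty.
\end{cases}
\end{equation}
The multipole coefficients of $u-H$ are the generalized polarization tensors (GPTs) $\NN^{(1)}_{mn}$ and $\NN^{(2)}_{mn}$. Knowing the rows $m\le M$ amounts to observing $u$ on a large circle for the $2M$ potentials $\Re z^m$ and $\Im z^m$. The full set of GPTs determines $\Om$ \cite{AK03}. The purpose of this paper is to show that a fixed finite set of rows determines every convex inclusion.

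For a simply connected inclusion with $\sigma=0$ or $\infty$, Choi, Kim and Lim \cite{CKL} expressed the exterior conformal mapping of $\Om$ through the first row of GPTs. They raised the question of arbitrary conductivity and answered it asymptotically, for near-extreme $\sigma$ and for perturbed ellipses. Choi, Helsing, Kang and Lim \cite{CHKL} later found an exact formula for all $\sigma$. It inverts the whole semi-infinite matrix $\NN^{(2)}$, and so it needs infinitely many measurements.

Uniqueness from finitely many measurements at finite conductivity is an old problem; see \cite[Section 3]{A20}. Global results are known for polygons \cite{FI,Seo} and for disks \cite{KS}, both of which are described by finitely many parameters. There are also local results \cite{AIP}, and results that exploit non-analytic or highly curved parts of the boundary \cite{AI,LTY}. For the linear inverse potential problem, Novikov proved in 1938 that convex, and even star-shaped, bodies are determined by their exterior potential \cite{Nov,Is}. To our knowledge, no counterpart covering all convex bodies has been published for the conductivity problem. We provide two.

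First, we prove that \emph{for every $\sigma\ne1$ there is $M=M(\sigma)$ such that any two convex inclusions with the same first $M$ rows of GPTs are equal} (Theorem \ref{thm:main}). The inclusions may have corners, and they may be arbitrarily small or thin. The number $M$ is obtained by compactness and is not explicit.

Secondly, we prove that \emph{there is an absolute constant $\sigma_0>1$ such that $M=1$ suffices when $\sigma_0^{-1}\le\sigma\le\sigma_0$} (Theorem \ref{thm:weak}). In this range, two uniform fields distinguish all convex inclusions. For every $\sigma$, they also distinguish the convex inclusions near a given ellipse (Corollary \ref{cor:ellipse}). This is the setting of the perturbed ellipse recovery in \cite{CKL}.

The main tool is a substitute for the density $z\cdot\nu$ on which Novikov's proof is based. We build it from the two potentials generated by uniform fields and from their stream functions. We show that its harmonic moments are determined by the data, and that it is the image of the normal component of a continuous vector field under an order-preserving operator. These two facts, which appear to be new, allow us to run Novikov's sweeping argument. The Jacobian of two potentials was used earlier, for volume bounds, by Kang, Kim and Milton \cite{KKM}.

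Section 2 collects the boundary integral formulas. Section 3 derives a uniqueness criterion, and section 4 contains estimates that are uniform over all convex curves. The two theorems are proved in sections 5 and 6, and section 7 is a conclusion.

\section{Generalized Polarization Tensors (GPTs)}
We identify $(x,y)$ with $z=x+iy$ and write $a\times b=a_1b_2-a_2b_1$. A \emph{convex inclusion} is a nonempty bounded open convex set $\Om$. We denote by $\Gamma$ its boundary, by $s$ the counterclockwise arclength, and by $\nu=(\nu_1,\nu_2)$ the outward normal. A tilde marks the objects associated with a second inclusion $\tOm$. We often use the fact that a convex curve has length at most $2\pi r$ in any disk $B_r$ of radius $r$.

\subsection{Boundary integral formulation on a convex curve}
Let $\mathcal S$ and $\mathcal D$ be the single- and double-layer potentials with fundamental solution $\frac1{2\pi}\ln|z|$. Let $\mathcal K$ and $\mathcal K^*$ be the Neumann--Poincar\'e operators. We set
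$$
\lambda=\frac{\sigma+1}{2(\sigma-1)},\qquad \mu=\frac{\sigma-1}{\sigma+1},\qquad P=2\mathcal K,\qquad P^*=2\mathcal K^*.
$$
The solution of \eqref{cond} is $u=H+\mathcal S[\varphi]$ with $\varphi=(\lambda I-\mathcal K^*)^{-1}[\p_\nu H]\in L^2(\Gamma)$. It is continuous, and the nontangential maximal functions of $\nabla u$ on both sides of $\Gamma$ are in $L^2$ \cite{EFV,AK07}.

On a convex curve, the kernel of
$$
P^*f(p)=\frac1\pi\int_\Gamma\frac{(p-\zeta)\cdot\nu(p)}{|p-\zeta|^2}f(\zeta)\,ds(\zeta)
$$
is nonnegative, and $P$ is C.~Neumann's averaging operator:
\begin{equation}\label{avg}
Pf(p)=\frac1\pi\int_0^\pi f(p_\phi)\,d\phi .
\end{equation}
Here, $p_\phi$ is the other endpoint of the chord $\overline\Om\cap(p+\RR e^{i\phi})$, and $p_\phi=p$ if this chord is a point. We use \eqref{avg} as the definition of $P$ at corners. Then $P$ is a positive contraction of $C(\Gamma)$ with $P1=1$, and $P^*$ is a positive contraction of $L^1(\Gamma)$ that preserves integrals.

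For a complex polynomial $q$, let $u_q$ solve \eqref{cond} with $H=\Re q$. Let $v_q$ be its stream function, normalized by $v_q-\Im q\to0$ at infinity. Thus $u_q+iv_q$ is holomorphic outside $\overline\Om$, and $u_q+iv_q/\sigma$ is holomorphic in $\Om$. The function $v_q$ solves \eqref{cond} with conductivity $1/\sigma$ and $H=\Im q$. The jump relations and Green's formula give $\varphi=(1-1/\sigma)\p_sv_q$ and
\begin{equation}\label{green}
\sigma u_q=\Re q+(\sigma-1)\mathcal D[u_q]\quad\text{in }\Om .
\end{equation}
Using these relations for both $\sigma$ and $1/\sigma$, we obtain on $\Gamma$
\begin{equation}\label{series}
\begin{aligned}
u_q&=(1-\mu)(I-\mu P)^{-1}\Re q,&\quad \p_su_q&=(1-\mu)(I+\mu P^*)^{-1}\p_s\Re q,\\
v_q&=(1+\mu)(I+\mu P)^{-1}\Im q,&\quad \p_sv_q&=(1+\mu)(I-\mu P^*)^{-1}\p_s\Im q .
\end{aligned}
\end{equation}
Since $|\mu|<1$, all four inverses are given by Neumann series.

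\subsection{Definition and properties of GPTs}
\begin{definition}[GPTs]
For harmonic polynomials $H$ and $h$, we set
$$
\MM(H,h)=\int_\Gamma h\,(\lambda I-\mathcal K^*)^{-1}[\p_\nu H]\,ds ,
$$
and we define $\NN^{(1)}_{mn}=\MM(z^m,z^n)$ and $\NN^{(2)}_{mn}=\MM(\bar z^m,z^n)$. We write $\Om\sim_M\tOm$ if the two inclusions have the same $\NN^{(j)}_{mn}$ for $j=1,2$, all $m\le M$ and all $n$.
\end{definition}

Equivalently, $\Om\sim_M\tOm$ means that $u_q=\tilde u_q$ and $v_q=\tilde v_q$ near infinity whenever $\deg q\le M$. This relation is preserved when one similarity is applied to both inclusions. It is also the same for $\sigma$ and for $1/\sigma$. \emph{From now on, we therefore assume that $\sigma>1$}, so that $0<\mu<1$.

The form $\MM$ is symmetric, and for real $h$ and $H$ it satisfies (see \cite[Chapter 4]{AK07})
\begin{gather}
\MM(\Re q,h)=-\Big(1-\frac1\sigma\Big)\int_\Gamma v_q\,dh=(\sigma-1)\int_\Gamma u_q\,\p_\nu h\,ds,\label{Mform}\\
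\Big(1-\frac1\sigma\Big)\int_\Om|\nabla H|^2\le\MM(H,H)\le(\sigma-1)\int_\Om|\nabla H|^2 .\label{energy}
\end{gather}

\section{A uniqueness criterion}
\subsection{A quadratic density and its moments}
We collect the responses to uniform fields in the maps
$$
U=(u_1,u_2)=(u_z,u_{-iz}),\qquad V=(v_1,v_2)=(-v_{-iz},v_z).
$$
Both are $z+O(|z|^{-1})$ at infinity, and so $U$ maps large circles homeomorphically onto convex curves. By a theorem of Alessandrini and Nesi \cite{AN}, a solution pair with such boundary values has positive Jacobian almost everywhere. Hence
\begin{equation}\label{jac}
\det\nabla U>0\quad\text{and}\quad \det\nabla V=\big(1+(\sigma-1)\chi_\Om\big)^2\det\nabla U>0\qquad\text{a.e.}
\end{equation}

For a polynomial $q$, we consider the real one-form
$$
\Theta_q=\sigma\,U\times dU+V\times dV+d(v_q+\sigma u_{-iq}),
$$
and we denote its restriction to $\Gamma$ by $\eta_q\,ds$. We also define two vector fields on $\Gamma$:
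\begin{equation}\label{X}
X(p)=U(p)+\frac{\sigma-1}{2\pi}\,Y(p),\qquad
Y(p)=\int_\Gamma\frac{p-\zeta}{|p-\zeta|^2}\,\big(U(\zeta)-U(p)\big)\times dU(\zeta).
\end{equation}
Lemma \ref{lem:cont} below shows that this integral converges absolutely and that $X$ is continuous.

\begin{lemma}\label{lem:density}
{\rm(a)} If $\Om\sim_M\tOm$ with $M\geq1$ and $\deg q\le M$, then $\int_\Gamma h\eta_q\,ds=\int_{\widetilde\Gamma}h\tilde\eta_q\,ds$ for every harmonic polynomial $h$.

{\rm(b)} Almost everywhere on $\Gamma$, it holds that
\begin{equation}\label{key}
\big(I-\mu^2(P^*)^2\big)\eta_q=2(1+\mu)\,(X+\nabla\Re q)\cdot\nu .
\end{equation}

{\rm(c)} The flux $\int_\Gamma X\cdot\nu\,ds$ is positive.
\end{lemma}
\begin{proof}
Put $A=V\times\p_sV$ and $B=U\times\p_sU$, so that $\eta_0=A+\sigma B$. Let $F_1=u_1+iv_2$ and $F_2=u_2-iv_1$ outside $\overline\Om$, and let $F_1=u_1+iv_2/\sigma$ and $F_2=u_2-iv_1/\sigma$ in $\Om$. Define a holomorphic function $w$ off $\Gamma$ by
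$$
w=F_1F_2'-F_2F_1'\ \text{ outside }\overline\Om,\qquad w=\sigma(F_1F_2'-F_2F_1')\ \text{ in }\Om .
$$
Since $F_1=z+O(1/z)$ and $F_2=-iz+O(1/z)$, we have $w=O(1/z)$ at infinity. Let $w^+$ and $w^-$ be the exterior and interior boundary values. Expanding the products, we find
\begin{equation}\label{wpm}
w^+\p_sz=B-A+iC,\qquad w^-\p_sz=\sigma B-A/\sigma+iC,
\end{equation}
with the same real function $C=v_1\p_su_1-u_1\p_sv_1+v_2\p_su_2-u_2\p_sv_2$. Therefore
\begin{equation}\label{jump}
(w^--w^+)\,dz=(1-1/\sigma)\,\eta_0\,ds .
\end{equation}

(a) For a complex polynomial $f$ and large $R$, Cauchy's theorem and \eqref{jump} give
$$
(1-1/\sigma)\int_\Gamma f\eta_0\,ds=-\oint_{|z|=R}fw\,dz .
$$
The right side depends only on $U$ and $V$ near infinity. Likewise, the identities
$$
\int_\Gamma f\,d(u_q+iv_q/\sigma)=0,\qquad \int_\Gamma f\,d(u_q+iv_q)=\oint_{|z|=R}f\,d(u_q+iv_q)
$$
determine $\int_\Gamma f\,du_q$ and $\int_\Gamma f\,dv_q$, and the same holds with $-iq$ in place of $q$. Since $\eta_q$ is real, taking real parts proves (a).

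(b) By \eqref{jump}, $w(z)=\frac{1-1/\sigma}{2\pi i}\int_\Gamma\frac{\eta_0(\zeta)}{\zeta-z}\,ds$. As $\p_sz=i\nu$, the Plemelj formula yields
$$
\Re\big[(w^++w^-)\p_sz\big]=-(1-1/\sigma)P^*\eta_0 .
$$
By \eqref{wpm}, the left side equals $(1+1/\sigma)(\sigma B-A)$. Thus $\mu P^*\eta_0=A-\sigma B$, that is, $(I-\mu P^*)\eta_0=2\sigma B$. Next, we write
$$
B(\zeta)=U(p)\times\p_sU(\zeta)+\big(U(\zeta)-U(p)\big)\times\p_sU(\zeta)
$$
and use $(I+\mu P^*)\p_sU=(1-\mu)\p_sz$ from \eqref{series}. This gives
\begin{equation}\label{BX}
(I+\mu P^*)B=(1-\mu)\,U\cdot\nu+\frac\mu\pi\,Y\cdot\nu=(1-\mu)\,X\cdot\nu .
\end{equation}
Since $\sigma(1-\mu)=1+\mu$, we obtain \eqref{key} for $q=0$. For general $q$, \eqref{series} gives
$$
\p_s(v_q+\sigma u_{-iq})=(1+\mu)\big[(I-\mu P^*)^{-1}+(I+\mu P^*)^{-1}\big]\p_s\Im q .
$$
The bracket equals $2(I-\mu^2(P^*)^2)^{-1}$, and $\p_s\Im q=\p_\nu\Re q$. This proves \eqref{key}.

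(c) Integrating \eqref{BX}, we get $\int_\Gamma X\cdot\nu\,ds=\sigma\int_\Gamma B\,ds=2\sigma\int_\Om\det\nabla U>0$.
\end{proof}

\subsection{Sweeping argument}
\begin{theorem}[Uniqueness criterion]\label{thm:crit}
Let $\Om$ and $\tOm$ be convex inclusions with $\Om\cap\tOm\neq\emptyset$ and $\Om\sim_M\tOm$, $M\geq 1$. Suppose that one polynomial $q$ of degree at most $M$ satisfies
$$
(X+\nabla\Re q)\cdot\nu\ge0\ \text{ a.e. on }\Gamma,\qquad (\widetilde X+\nabla\Re q)\cdot\tilde\nu\ge0\ \text{ a.e. on }\widetilde\Gamma .
$$
Then $\Om=\tOm$.
\end{theorem}
\begin{proof}
The operator $\sum_{j\geq0}(\mu P^*)^{2j}$ preserves positivity. Hence \eqref{key} gives $\eta_q\ge0$ and $\tilde\eta_q\ge0$.

The union $G=\Om\cup\tOm$ is star-shaped with respect to a disk, so it is a Lipschitz domain with connected exterior. Set $\Gamma_{\rm out}=\Gamma\setminus\overline{\tOm}$ and $\widetilde\Gamma_{\rm in}=\widetilde\Gamma\cap\Om$. Then $\Gamma_{\rm out}$ is relatively open in $\p G$, and $\p G$ is the disjoint union of $\Gamma_{\rm out}$ and $\widetilde\Gamma\setminus\widetilde\Gamma_{\rm in}$.

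By dilation and Runge's theorem, Lemma \ref{lem:density}(a) extends to all $h\in C(\overline G)$ that are harmonic in $G$. Choose $h$ with boundary values in $[0,1]$ that vanish off $\Gamma_{\rm out}$. Then $0\le h\le1$ in $G$, and
$$
\int_{\Gamma_{\rm out}}h\eta_q\,ds\le\int_\Gamma h\eta_q\,ds=\int_{\widetilde\Gamma}h\tilde\eta_q\,ds\le\int_{\widetilde\Gamma_{\rm in}}\tilde\eta_q\,ds .
$$
Letting the boundary values increase to $1$ on $\Gamma_{\rm out}$, we obtain
\begin{equation}\label{sweep}
\int_{\Gamma_{\rm out}}\eta_q\,ds\le\int_{\widetilde\Gamma_{\rm in}}\tilde\eta_q\,ds .
\end{equation}

By unique continuation, the functions that define $\Theta_q$ and $\widetilde\Theta_q$ agree on $\RR^2\setminus G$. In particular, $\widetilde\Theta_q$ restricts to $\eta_q\,ds$ on $\Gamma_{\rm out}$. These functions are continuous and locally in $H^1$, and their traces on $\p G$ and $\widetilde\Gamma$ are absolutely continuous. We may thus apply Stokes' formula to $\widetilde\Theta_q$ on $G$ and on $\tOm$. Subtracting the two results and using \eqref{jac}, we find
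$$
\int_{\Gamma_{\rm out}}\eta_q\,ds-\int_{\widetilde\Gamma_{\rm in}}\tilde\eta_q\,ds=2(\sigma+1)\int_{\Om\setminus\tOm}\det\nabla\widetilde U .
$$
By \eqref{jac} and \eqref{sweep}, $\Om\setminus\tOm$ has measure zero. By symmetry, so has $\tOm\setminus\Om$. As both sets are open and convex, they coincide.
\end{proof}

\subsection{Correction by a harmonic polynomial}
We denote by $\mathcal N(\Om)$ the compact set of pairs $(p,\nu)$, where $p\in\Gamma$ and $\nu$ is the outward unit normal of a supporting line at $p$. If $\overline{\Om_k}\to\overline\Om$ in the Hausdorff distance, then every limit of pairs from $\mathcal N(\Om_k)$ belongs to $\mathcal N(\Om)$.

\begin{lemma}\label{lem:correct}
Let $Z$ be a continuous vector field on $\Gamma$ with $\int_\Gamma Z\cdot\nu\,ds>0$. Then there is a polynomial $q$ such that $(Z+\nabla\Re q)\cdot\nu>0$ on $\mathcal N(\Om)$.
\end{lemma}
\begin{proof}
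Suppose not. We separate the affine space of these functions from the open cone of positive functions in $C(\mathcal N(\Om))$. This gives a probability measure $\varrho$ on $\mathcal N(\Om)$ with
$$
\int Z\cdot\nu\,d\varrho\le0,\qquad \int q'(p)\,\nu\,d\varrho=0\quad\text{for all }q,
$$
where $\nu$ is regarded as a complex number in the second integral. Let $\varrho_1$ be the projection of $\nu\,d\varrho$ to $\Gamma$, and let $\psi$ map the unit disk conformally onto $\Om$. The measure $\varrho_1$ annihilates all polynomials. By the theorems of Mergelyan and of F. and M. Riesz, its pullback by $\psi$ is $g(\zeta)\,d\zeta$ with $g$ in the Hardy space $H^1$ \cite{Du}. In particular, $\varrho_1$ is absolutely continuous with respect to arclength.

The normals at a corner form an arc of length less than $\pi$. If $\varrho$ charged a corner, $\varrho_1$ would therefore have an atom. Hence $\varrho=h\,ds$ with $h\ge0$, and $h\circ\psi=ig/\psi'$. For a convex mapping, $|\psi'|\ge|\psi'(0)|/4$. Thus $h\circ\psi$ is an $H^1$ function with real boundary values, and so it is a positive constant. This contradicts $\int_\Gamma Z\cdot\nu\,ds>0$.
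\end{proof}

\section{Uniform estimates on convex curves}
In this section, $C$ and $\alpha$ depend only on an upper bound $\mu_1<1$ for $\mu$. Unless stated otherwise, we assume that
\begin{equation}\label{norm}
\tfrac12\le\operatorname{diam}\Om\le2,\qquad \Om\text{ lies in a horizontal strip of width }2\ep,\quad 0<\ep\le2 .
\end{equation}
We set $e=u_1-x$ and $\rho=\sum_{j\ge0}(\mu P^*)^j|\nu_1|$. Since $\p_sy=\nu_1$, we have from section 2.1 that
$$
|\p_su_2|\le\rho,\qquad e=\mathcal S[\varphi]\quad\text{with }|\varphi|\le2\rho .
$$

\subsection{H\"older estimates with exponent larger than $1/2$}
\begin{lemma}\label{lem:holder}
There is $\alpha\in(\frac12,1)$ such that, for every disk $B_r$,
\begin{equation}\label{morrey}
\int_{\Gamma\cap B_r}\rho\,ds\le C\ep\min\{1,(r/\ep)^\alpha\}.
\end{equation}
Moreover, for $p,\zeta\in\Gamma$ and $\tau=|\zeta-p|/\ep$, it holds that
\begin{equation}\label{holder}
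|u_2(\zeta)-u_2(p)|\le C\ep\min\{1,\tau^\alpha\},\qquad |e(\zeta)-e(p)|\le C\ep\tau^\alpha .
\end{equation}
\end{lemma}
\begin{proof}
Let $g$ be the Green function of $\RR^2\setminus\overline\Om$ with pole at infinity, and let $\omega=\p_\nu g/(2\pi)$ be the equilibrium density. Then $P^*\omega=\omega$, and Beurling's estimate \cite{GM} gives $\int_{\Gamma\cap B_r}\omega\,ds\le C\sqrt r$. We claim that
\begin{equation}\label{claim}
|\nu_1|\le C\sqrt\ep\,\omega\quad\text{a.e.}
\end{equation}
Fix $p\in\Gamma$ with, say, $\nu_1>0$, and put $\ell=\ep/\nu_1$. Since $g$ is positive and harmonic in the half-plane $(z-p)\cdot\nu>0$, the quotient $g(p+R\nu)/R$ is nonincreasing in $R$. It is thus at most $2\pi\omega(p)$.

Let $g_0$ be the Green function of the complement of the segment $[p-2,p]$. The set $\Om$ lies within distance $3\ell$ of this segment. Hence $g_0\le C\sqrt\ell$ on $\Om$, and the maximum principle gives $g\ge g_0-C\sqrt\ell$. Also, $g_0(p+R\nu)\ge\sqrt R/C$ for $R\le1$. Take $R=C_1\ell$ with a large absolute constant $C_1$. If $R\le1$, we get $\omega(p)\ge1/(C\sqrt\ell)\geq\nu_1/(C\sqrt\ep)$. If $R>1$, then $\nu_1\le\sqrt{\nu_1}\le\sqrt{C_1\ep}$, while $\omega(p)\ge1/C$ because $g(p+4\nu)\ge\ln2$. This proves \eqref{claim}.

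From \eqref{claim} and the positivity of $P^*$, we obtain for all $j$
$$
\int_{\Gamma\cap B_r}(P^*)^j|\nu_1|\,ds\le C\ep\,(r/\ep)^{1/2}.
$$
By David's theorem \cite{Da}, the Cauchy singular integral is bounded on $L^4$ of an Ahlfors regular curve, with a norm controlled by the regularity constant. Hence $\|P^*\|_{L^4\to L^4}\le C_0$ with an absolute constant $C_0$. Since $\int_\Gamma|\nu_1|\,ds\le4\ep$, H\"older's inequality gives the second bound
$$
\int_{\Gamma\cap B_r}(P^*)^j|\nu_1|\,ds\le C\,C_0^j\,\ep\,(r/\ep)^{3/4}.
$$
Choose $\theta\in(0,1)$ with $\mu_1C_0^\theta<1$. We take the geometric mean of the two bounds with weights $1-\theta$ and $\theta$, and we sum over $j$. Together with $\int_\Gamma\rho\,ds\le4\ep/(1-\mu)$, this gives \eqref{morrey} with $\alpha=\frac12+\frac\theta4$.

For $z,z'\in\Om$, the segment $[z,z']$ does not meet $\Gamma$. An integration by parts therefore gives
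$$
\mathcal D[u_2](z)-\mathcal D[u_2](z')=-\frac1{2\pi}\int_\Gamma\operatorname{Arg}\frac{\xi-z}{\xi-z'}\,du_2(\xi),
$$
with the principal branch, which is bounded by $C\min\{1,|z-z'|/|\xi-z|\}$. We also have
\begin{equation}\label{elog}
|e(\zeta)-e(p)|\le C\int_\Gamma\Big|\ln\frac{|\xi-\zeta|}{|\xi-p|}\Big|\,\rho(\xi)\,ds .
\end{equation}
Summing both integrals over dyadic annuli, and using \eqref{green} and \eqref{morrey}, we obtain the bounds $C\ep\tau^\alpha$ in \eqref{holder}. Finally, the oscillation of $u_2$ on $\Gamma$ is at most $2\ep$, because $u_2$ is an average of values of $y$ by \eqref{series}.
\end{proof}

\begin{lemma}\label{lem:cont}
For every convex inclusion, the integral in \eqref{X} converges absolutely. If $\overline{\Om_k}\to\overline\Om$ in the Hausdorff distance and $p_k\in\Gamma_k$ tends to $p$, then $X_k(p_k)\to X(p)$. In particular, $X$ is continuous.
\end{lemma}
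\begin{proof}
We scale $\Om$ to diameter $1$ and apply Lemma \ref{lem:holder} with $\ep=2$, also with the roles of $x$ and $y$ exchanged. This gives $|U(\zeta)-U(p)|\le C|\zeta-p|^\alpha$ and $\int_{\Gamma\cap B_r}|dU|\le Cr^\alpha$. So the disk $B_r(p)$ contributes at most $Cr^{2\alpha-1}$ to $Y(p)$, and the same holds uniformly for $\Om_k$.

For all but at most two values of $\phi$, we have $(p_k)_\phi\to p_\phi$. By \eqref{avg} and induction on $j$, it follows that $P_k^jz(p_k)\to P^jz(p)$ for all convergent sequences $p_k$. By \eqref{series}, $U_k\to U$ uniformly when the curves are parametrized by a common polar angle. The total variations of $U_k$ are bounded. Hence the integrals defining $Y_k(p_k)$ converge once $B_r(p)$ is smoothly cut off. We conclude by letting $r\to0$.
\end{proof}

\begin{lemma}\label{lem:Y}
Under \eqref{norm}, we have $|Y_1|\le C\ep\ln(4/\ep)$ and $|Y_2|\le C\ep$ on $\Gamma$.
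\end{lemma}
\begin{proof}
We translate so that $p=0$ and write $\zeta=(x,y)$, $\bar u=u_2-u_2(p)$ and $\bar e=e-e(p)$. Let $\kappa_1=x/|\zeta|^2$ and $\kappa_2=y/|\zeta|^2$. We have
$$
(U-U(p))\times dU=(x+\bar e)\,d\bar u-\bar u\,(dx+d\bar e),
$$
and we integrate the last term by parts. There is no boundary term at $p$, since $2\alpha>1$. Hence
\begin{equation}\label{four}
Y_i(p)=\int_\Gamma\kappa_i\bar u\,dx-\int_\Gamma\kappa_ix\,d\bar u-2\int_\Gamma\kappa_i\bar e\,d\bar u-\int_\Gamma\bar e\bar u\,d\kappa_i .
\end{equation}
Consider the dyadic annulus $\tau\ep\le|\zeta|<2\tau\ep$. There, $|\kappa_i|\le(\tau\ep)^{-1}$ and $|d\kappa_i|\le(\tau\ep)^{-2}ds$, and also $|\kappa_2|\le2\ep^{-1}\tau^{-2}$. By Lemma \ref{lem:holder}, the annulus contributes at most
\begin{equation}\label{dyadic}
C\ep\min\{\tau^{2\alpha-1},\tau^{\alpha-1}\}
\end{equation}
to each of the four terms when $i=2$, and to the last two terms when $i=1$. These bounds are summable over dyadic $\tau$. For $i=1$, it contributes at most $C\ep\min\{\tau^\alpha,1\}$ to the first two terms, and only $\tau\le2/\ep$ occurs.
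\end{proof}

\subsection{Thin inclusions}\label{sec:thin}
Let $\Om_k\subset\{|y|\le\ep_k\}$ with $\ep_k\to0$; we often write $\ep$ for $\ep_k$. For a point or a vector $z=(x,y)$, we set $\hat z=(x,\hat y)=(x,y/\ep)$. Suppose that the closures of the stretched sets $\widehat\Om_k$ converge to a convex body with nonempty interior,
\begin{equation}\label{K}
K=\big\{(x,\hat y):0\le x\le1,\ |\hat y-m(x)|\le t(x)/2\big\}.
\end{equation}
The functions $m$ and $t$ are continuous on $[0,1]$. For $j\in\{0,1\}$, the body $K$ has a \emph{vertical side} at $x=j$ if $t(j)>0$. We regard vertical sides as closed segments.

\begin{lemma}\label{lem:thin}
Let $p_k\in\Gamma_k$ and $\hat p_k\to\hat p=(x,\hat y)$. Then $X_1(p_k)\to x$ and $|X_2(p_k)|\le C\ep$. If $\hat p$ is not on a vertical side and $\hat y=m(x)\pm t(x)/2$, then for every polynomial $q$ with real coefficients,
\begin{equation}\label{limits}
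\frac{u_2(p_k)}\ep\to m\pm\frac t{2\sigma},\qquad \frac{v_q(p_k)}\ep\to q'\Big(m\pm\frac{\sigma t}2\Big),\qquad \frac{X_2(p_k)}\ep\to\hat y ,
\end{equation}
where $m$, $t$ and $q'$ are evaluated at $x$.
\end{lemma}
\begin{proof}
For every $p\in\Gamma_k$, we have
\begin{equation}\label{step}
|p_\phi-p|\le2\ep/\sin\phi .
\end{equation}
So $Px-x\to0$ uniformly, and $u_1-x\to0$ uniformly by \eqref{series}. The first two assertions now follow from Lemma \ref{lem:Y}.

Suppose that $\hat p$ is not on a vertical side. Let $\hat p^{\,*}$ be the other endpoint of the vertical chord of $K$ through $\hat p$. For a fixed $\phi\in(0,\pi)$, the stretched direction becomes vertical, and so the stretched point $(p_k)_\phi$ tends to $\hat p^{\,*}$. By \eqref{avg} and induction, $P^j$ acts in the limit as the $j$-th power of the exchange $\hat p\leftrightarrow\hat p^{\,*}$. Since $\Im q/\ep\to q'(x)\hat y$ uniformly, summing the series in \eqref{series} gives the first two limits in \eqref{limits}.

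Next, we show that
\begin{equation}\label{small}
\int_{\Gamma_k\cap B}\rho\,ds=o(\ep)\quad\text{for }B=B_{R\ep}(p_k)\text{ and every fixed }R .
\end{equation}
Fix $j$ and $\delta>0$, and let $S$ be the part of $\Gamma_k$ whose abscissa is within $\delta$ of $x$. By \eqref{step}, $P^j\chi_B\le\chi_S+o(1)$ uniformly. Therefore
$$
\int_{\Gamma_k\cap B}(P^*)^j|\nu_1|\,ds=\int_{\Gamma_k}|\nu_1|\,P^j\chi_B\,ds\le\ep\int_S|d\hat y|+o(\ep).
$$
The stretched set $S$ lies in two disks about $\hat p$ and $\hat p^{\,*}$, whose radii tend to $0$ as $k\to\infty$ and then $\delta\to0$. So the left side is $o(\ep)$. As it is also at most $4\ep$, we may sum over $j$ to obtain \eqref{small}.

We now pass to the limit in \eqref{four} with $i=2$, placing the origin at $p_k$. By \eqref{dyadic}, we may first restrict to $\ep/R\le|\zeta|\le R\ep$ and then let $R\to\infty$. The second and third terms are $o(\ep)$ by \eqref{small}.

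The fourth term is also $o(\ep)$, because $\bar e=o(\ep)$ in this annulus. Indeed, consider \eqref{elog}. The points with $|\xi|>R'\ep$, $R'>2R$, contribute $O(\ep R/R')$. Those within $\delta\ep$ of $0$ or $\zeta$ contribute $O(\ep\delta^\alpha\ln(1/\delta))$ for small $\delta$. The remaining points contribute $o(\ep)$ by \eqref{small}.

In the first term, the part of $\Gamma_k$ where $y/\ep\to0$ contributes $o(\ep)$. If $t(x)=0$, nothing else is left. If $t(x)>0$, the opposite side of $\Gamma_k$ remains. There, $y/\ep\to\mp t$ and $\bar u/\ep\to\mp t/\sigma$, and the sign of $dx$ is $\pm$. Thus
$$
\frac{Y_2(p_k)}\ep\to\pm\frac t\sigma\int_{\RR}\frac{t\,d\xi}{\xi^2+t^2}=\pm\frac{\pi t}\sigma .
$$
In both cases, \eqref{X} gives $X_2(p_k)/\ep\to m\pm\frac t{2\sigma}\pm\frac{(\sigma-1)t}{2\sigma}=\hat y$.
\end{proof}

\section{Identification from the first row of GPTs}
\begin{theorem}[Two uniform fields]\label{thm:weak}
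There is an absolute constant $\sigma_0>1$ with the following property. If $\sigma_0^{-1}\le\sigma\le\sigma_0$ and $\sigma\ne1$, then any two convex inclusions with $\Om\sim_1\tOm$ coincide.
\end{theorem}
\begin{proof}
Let $0<\mu\le\frac12$, so that all constants below are absolute. Denote by $W(\nu)$ the width of $\Om$ in the direction $\nu$, and by $z_0$ its centroid. Recall that $(p-z_0)\cdot\nu\ge W(\nu)/3$ on $\Gamma$.

By \eqref{series}, $U$ maps $\Gamma$ into $\overline\Om$, and $U-z=\mu(PU-z)$. Hence $|(U-z)\cdot\nu|\le\mu W(\nu)$. After a similarity, $[0,1]$ is a diameter of $\overline\Om$; let $\ep=\max_{\overline\Om}|y|$. Then $W(\nu)\ge|\nu_1|$ and $W(\nu)\ge\ep|\nu_2|-|\nu_1|$. So Lemma \ref{lem:Y} gives $|Y\cdot\nu|\le CW(\nu)$. Therefore
\begin{equation}\label{margin}
(X-z_0)\cdot\nu\ge\big(\tfrac13-C\mu\big)W(\nu)\quad\text{on }\Gamma .
\end{equation}

It remains to find a center common to the two inclusions. For $c\in\RR^2$ and $q=-\bar cz$, we have $\nabla\Re q=-c$. Define
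$$
L(c)=\int_\Gamma(z-c)\,\eta_q\,ds=\int_\Gamma(z-c)\big[\sigma(U-c)\times dU+(V-c)\times dV\big].
$$
This is an affine function of $c$, since $\int_\Gamma dU=\int_\Gamma dV=0$. By Lemma \ref{lem:density}(a), it is the same function for $\Om$ and $\tOm$.

We translate so that $z_0=0$, and we choose a linear map $T$ with $\det T>0$ and $B_1(0)\subset T\Om\subset B_C(0)$. The operators $P$ and $P^*$ act componentwise, as contractions of $C(\Gamma)$ and $L^1(\Gamma)$. By \eqref{series}, the functions $T(U-z)$ and $T(V-z)$ are thus $O(\mu)$, both uniformly and in total variation. If we replace $U$, $V$ and $\sigma$ by $z$, $z$ and $1$, the integral defining $L(c)$ equals $-6|\Om|c$. It follows that
$$
(\det T)\,TL(c)=-6|T\Om|\,Tc+O(\mu)(1+|Tc|).
$$
For small $\mu$, the map $L$ therefore has a unique zero $c$, and $|Tc|\le C\mu$. Consequently $c\in\Om$ and $|(c-z_0)\cdot\nu|\le C\mu W(\nu)$. By \eqref{margin}, $(X-c)\cdot\nu\ge0$ on $\Gamma$ if $\mu$ is below an absolute constant. The same statements hold for $\tOm$ with the same $c$, and Theorem \ref{thm:crit} applies.
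\end{proof}

\begin{cor}[Perturbed ellipses]\label{cor:ellipse}
For every $\sigma\ne1$ and every ellipse $E$, there is $\delta>0$ such that any two convex inclusions within Hausdorff distance $\delta$ of $E$ with $\Om\sim_1\tOm$ coincide.
\end{cor}
\begin{proof}
Center $E$ at the origin. The map $U$ is linear in $E$, so $B=U\times\p_sU$ is a positive multiple of $z\cdot\nu$. The latter is a multiple of the equilibrium density of $E$. Hence $P^*B=B$, and \eqref{BX} gives $X\cdot\nu=\sigma B>0$. By Lemma \ref{lem:cont}, $X\cdot\nu>0$ for all nearby convex inclusions. We apply Theorem \ref{thm:crit} with $q=0$.
\end{proof}

\section{Identification of an inclusion with arbitrary conductivity}
\begin{theorem}[Finitely many rows]\label{thm:main}
For every $0<\sigma\ne1<\infty$, there is $M=M(\sigma)$ such that any two convex inclusions of conductivity $\sigma$ with
$$
\NN^{(j)}_{mn}(\Om,\lambda)=\NN^{(j)}_{mn}(\tOm,\lambda)\quad\text{for } j=1,2,\ \ 1\le m\le M,\ \ n\ge1
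$$
coincide.
\end{theorem}
\begin{proof}
Suppose that there are convex inclusions $\Om_k\ne\tOm_k$ with $\Om_k\sim_k\tOm_k$ for every $k$. After a similarity, $[0,1]$ is a diameter of $\overline{\Om_k}$. Put $\ep_k=\max_{\overline{\Om_k}}|y|$, so that $\ep_k/2\le|\Om_k|\le2\ep_k$. We pass to subsequences without further mention. We shall show that Theorem \ref{thm:crit} applies for large $k$, with polynomials of bounded degree. This gives a contradiction.

\smallskip\noindent\textit{Step 1. The two sequences have the same limit.}
This step is in the spirit of the enclosure method \cite{Ik}. We apply \eqref{energy} to $H=\Re(z-a)^{n+1}$ and obtain
\begin{equation}\label{ratio}
\frac1\sigma\int_{\Om_k}|z-a|^{2n}\le\int_{\tOm_k}|z-a|^{2n}\le\sigma\int_{\Om_k}|z-a|^{2n}\qquad(0\le n<k,\ a\in\RR^2).
\end{equation}
In particular, the two areas are comparable. For a convex inclusion $\Om$, let $R(a)=\max_{\overline\Om}|z-a|$. Consider the copy of $\Om$ shrunk by the factor $\delta<\frac12$ toward a farthest point. It shows that the mean of $|z-a|^{2n}$ over $\Om$ lies between $\delta^2((1-2\delta)R(a))^{2n}$ and $R(a)^{2n}$. Taking $n=k-1$ and $\delta=1/k$ in \eqref{ratio}, we get $\widetilde R_k(a)/R_k(a)\to1$ for every $a$. Hence both sequences are bounded, and their Hausdorff limits have the same function $R$. As $|a|\to\infty$, $R(a)-|a|$ recovers the support function. The two limits are therefore the same compact convex set $K_0$.

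\smallskip\noindent\textit{Step 2. The case where $K_0$ has interior points.}
By Lemmas \ref{lem:density}(c), \ref{lem:correct} and \ref{lem:cont}, there is a polynomial $q$ such that the field $X$ of $K_0$ satisfies $(X+\nabla\Re q)\cdot\nu>0$ on $\mathcal N(K_0)$. By Lemma \ref{lem:cont}, the same inequality holds for $\Om_k$ and $\tOm_k$ when $k$ is large. These sets intersect, and $k\ge\deg q$ eventually. So Theorem \ref{thm:crit} applies.

From now on, we assume that $K_0=[0,1]$, that is, $\ep=\ep_k\to0$.

\smallskip\noindent\textit{Step 3. Both inclusions lie in a strip $|y|\le C\ep$.}
Let $p$ and $q$ be polynomials with real coefficients. For a bounded family of convex inclusions in $|y|\le C\ep$, we have $v_q=O(\ep)$ on $\Gamma$ by \eqref{series}, and $\Im p$ has total variation $O(\ep)$ on $\Gamma$. Hence \eqref{Mform} gives
\begin{equation}\label{cross}
\MM(\Re q,\Im p)=O(\ep^2).
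\end{equation}
In the setting of section \ref{sec:thin}, \eqref{Mform} and \eqref{limits} also give
\begin{equation}\label{aniso}
\MM(x,x)=(\sigma-1+o(1))|\Om|,\qquad \MM(y,y)=\Big(\frac{\sigma-1}\sigma+o(1)\Big)|\Om| .
\end{equation}

Let $(x',y')$ be Cartesian coordinates whose first axis contains a diameter of $\tOm_k$. Its angle $\beta$ with the $x$-axis tends to $0$ by Step 1. The area of $\tOm_k$ is comparable to $\ep$, so $\max|y'|$ is comparable to $\ep$ as well. Thus \eqref{cross} and \eqref{aniso} hold for $\tOm_k$ in these coordinates. By \eqref{cross} for $\Om_k$,
$$
O(\ep^2)=\widetilde\MM(x,y)=\sin\beta\cos\beta\,\big[\widetilde\MM(x',x')-\widetilde\MM(y',y')\big]+\cos2\beta\ \widetilde\MM(x',y').
$$
The bracket is comparable to $\ep$, and the last term is $O(\ep^2)$. Hence $\beta=O(\ep)$, and $\tOm_k$ lies in a strip $|y-b|\le C\ep$.

Next, $\Re z^2$ and $\Re(z-ib)^2-2by$ differ by a constant. Applying \eqref{cross} to $\Om_k$ and to $\tOm_k-ib$, we get
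$$
O(\ep^2)=\widetilde\MM(\Re z^2,y)=O(\ep^2)-2b\,\widetilde\MM(y,y).
$$
By \eqref{energy}, $b=O(\ep)$. We enlarge $\ep$ by a constant factor so that both inclusions lie in $|y|\le\ep$. The stretched inclusions then converge to convex bodies $K$ and $\widetilde K$ of the form \eqref{K}, both of positive area.

\smallskip\noindent\textit{Step 4. The stretched limits coincide.}
We use \eqref{limits}, where the convergence is locally uniform for $0<x<1$. For a polynomial $p$ with real coefficients, we find
$$
-\ep^{-1}\int_{\Gamma_k}v_z\,d(\Re p)\to\sigma\int_0^1t\,p'\,dx .
$$
By \eqref{Mform}, the left side is the same for both inclusions. Hence $t=\tilde t$.

Now let $g=p'$ vanish at $0$ and $1$. Then $\Im p/\ep\to g(x)\hat y$. The total variation of $\Im p/\ep$ on the parts of $\Gamma_k$ within $\delta$ of the two ends is $O(\delta)+o(1)$, so these parts are negligible. For $q$ with real coefficients, it follows that
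$$
-\ep^{-2}\int_{\Gamma_k}v_q\,d(\Im p)\to\mathcal B(q',g):=\int_0^1q'\,\big[m\,(gt)'+\sigma t\,(gm)'\big]\,dx .
$$
Again, this limit is the same for $K$ and $\widetilde K$. Since
$$
\mathcal B(1,xg)-\mathcal B(x,g)=(1+\sigma)\int_0^1g\,t\,m\,dx
$$
for all polynomials $g$ that vanish at $0$ and $1$, we conclude that $m=\tilde m$. Thus $K=\widetilde K$.

\smallskip\noindent\textit{Step 5. Construction of the polynomial.}
Let $\hat\nu$ denote the unit normal of a stretched inclusion. For any vector $Z$, the numbers $Z\cdot\nu$ and $\hat Z\cdot\hat\nu$ have the same sign. By Lemma \ref{lem:thin}, every limit of $\hat X_k(p_k)$, for either inclusion, has the form $\hat p+(0,\gamma)$ with $\hat p\in\p K$. Here, $\gamma=0$ off the vertical sides and $|\gamma|\le C_2$ on them.

Fix an interior point $c=(c_1,c_2)$ of $K$, at distance $d$ from $\p K$. Choose $\Lambda>0$ such that $\Lambda t(j)/4\ge C_2$ for each vertical side $x=j$. For such a side, let $\chi_j$ be a continuous function with values in $[0,1]$, supported in $|x-j|\le\delta$, with $\chi_j(j)=1$. If there is no vertical side at $x=j$, let $\chi_j=0$. We set
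$$
f(x)=-c_1-\Lambda\int_0^x(\chi_0+\chi_1),\qquad g(x)=-c_2-\Lambda\sum_{j=0,1}\chi_j(x)\,m(j),
$$
and
$$
Z=\big(f,\,-f'\hat y+g\big)=-c+\Big(-\Lambda\int_0^x(\chi_0+\chi_1),\ \Lambda\sum_{j=0,1}\chi_j(x)\big(\hat y-m(j)\big)\Big).
$$
Take $\delta\le d/(4\Lambda)$ so small that $\pm(\hat y-m(j))\ge t(j)/4$ at all $(\hat p,\hat\nu)\in\mathcal N(K)$ with $\chi_j(x)>0$ and $\pm\hat\nu_2>0$. Then
$$
\hat\nu_2\Big[\gamma+\Lambda\sum_{j=0,1}\chi_j(x)\big(\hat y-m(j)\big)\Big]\ge0 ,
$$
and therefore
\begin{equation}\label{out}
\big(\hat p+(0,\gamma)+Z\big)\cdot\hat\nu\ge d-2\Lambda\delta\ge d/2\quad\text{on }\mathcal N(K).
\end{equation}

Choose polynomials $q_1$ and $q_2$ with real coefficients such that $q_1'$ is close to $f$ in $C^1[0,1]$ and $q_2'$ is close to $g$ in $C[0,1]$. We make them so close that \eqref{out} holds with $d/4$ for the field $(q_1',-q_1''\hat y+q_2')$ in place of $Z$. This field is the uniform limit of the stretched gradients of $\Re(q_1-i\ep_kq_2)$. Hence, for large $k$, the polynomial $q=q_1-i\ep_kq_2$ satisfies both inequalities in Theorem \ref{thm:crit}. Its degree is bounded independently of $k$, and $\Om_k\cap\tOm_k\ne\emptyset$ by Step 4. Thus $\Om_k=\tOm_k$ for large $k$, which is the desired contradiction.
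\end{proof}

\section{Conclusion}
We have shown that a finite set of background fields, which depends only on the conductivity, distinguishes all convex inclusions in the plane. Two uniform fields are enough when the conductivity lies in a fixed interval around $1$, and for every conductivity they are enough near an ellipse. The results concern the whole plane and a known conductivity, and both competing inclusions are assumed to be convex. The proof gives no explicit bound on $M(\sigma)$, and we do not know whether $M=1$ suffices for all $\sigma$.

\end{document}
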